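\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\point}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{The $N$-link model with self-contact:\\ locked equilateral chains and untying of elastic filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
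A slender filament in a viscous fluid cannot pass through itself. This constraint is absent from the classical elastohydrodynamics equations and from the convergence theory of their mechanical discretization, the $N$-link model. We show that in three dimensions it separates the two models. First, we construct chains of $N$ links of equal length that are locked: no motion free of self-intersections can straighten them. This answers a question recorded by Biedl et al.\ [Discrete Comput.\ Geom., 2001], and also yields equilateral unknots that cannot be deformed into a regular polygon. The locked chains have joint angles of order $1/N$ and bounded bending energy, so the convergence theorem of Alouges, Lefebvre-Lepot, Levillain and Moreau does not extend to impenetrable links of arbitrary thickness. Then, we prove that a continuous filament with free ends and frictionless contact never locks. Every knot is untied by the time $\zeta L^4/(32E)$, where $\zeta$ is the largest drag coefficient, $L$ the length and $E$ the bending stiffness, whatever the thickness and the initial shape. Finally, when the links are short enough compared with the thickness, the $N$-link model unties on the same time scale and converges to the continuous model through contact.
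\end{abstract}

\textbf{Keywords:} filament elastohydrodynamics, $N$-link model, self-contact, locked chains, equilateral polygons, convergence.

\section{Introduction}

Flagella, biopolymers and synthetic fibers bend, coil and become entangled as they move through a viscous fluid. The usual model for such a filament is an inextensible Euler--Bernoulli rod subject to the local drag of Resistive Force Theory (RFT) \cite{GH}. A widely used mechanical approximation is the $N$-link model, which replaces the rod by $N$ rigid segments of equal length joined by torsional springs \cite{ADGZ,MGG,WIG}.

The mathematical theory of these models is recent. Mori and Ohm \cite{MO} proved well-posedness of the planar continuous problem, locally in time or for small data. Albritton and Ohm \cite{AO} obtained global well-posedness in three dimensions and showed that a filament with free ends straightens. Nonlocal hydrodynamics is treated by Ohm in \cite{Ohm1,Ohm2}. For the $N$-link model, Alouges, Lefebvre-Lepot, Levillain and Moreau \cite{ALLM} proved that planar solutions of bounded energy converge, along a subsequence, to solutions of the continuous problem. In all these works the filament may cross itself, or is followed only before it touches itself. This limitation is pointed out in \cite{ALLM}, where three-dimensional motion is also listed as an open direction. Impenetrable rods have been studied mainly at equilibrium \cite{GMSM,SM} and numerically \cite{Walker}.

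Once crossings are forbidden, a kinematic question comes before any question of convergence: can the chain reach the shapes that the rod reaches? In the plane, every simple chain can be straightened, by the theorem of Connelly, Demaine and Rote \cite{CDR}. In space, Cantarella and Johnston \cite{CJ} and Biedl et al.\ \cite{Biedl} found chains that cannot, but their examples rely on links of very different lengths. Whether a chain with \emph{equal} links can be locked is asked in \cite{Biedl} and \cite[Chapter 6]{DO}. The companion question for closed polygons is whether the space of equilateral unknots with a given number of edges is connected; this is known for hexagons \cite{Calvo}. To the best of our knowledge, both questions have remained open.

The purpose of this paper is to answer them and to determine the consequences for filament dynamics. We prove that equilateral chains can lock (Theorem \ref{thm:lock}), and that they can do so while approximating a smooth curve with bounded bending energy. It follows that most long chains are locked and that stuck equilateral unknots exist (Corollary \ref{cor}). The continuous filament behaves in the opposite way: it unties within a time that depends neither on the knot nor on the thickness (Theorem \ref{thm:untie}). The two models agree again when the links are short enough compared with the thickness (Theorem \ref{thm:conv}).

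Locking comes from a collective effect. Nearby links that cannot cross keep their over--under pattern, and for a dense family of links this pattern determines the supporting lines almost up to a projective map. The joints then fix the vertices, and the equal lengths stop the two end links from withdrawing. Over--under patterns of lines were studied in \cite{PPW}, the exact analogue of our rigidity statement is the classical description of incidence-preserving maps of lines \cite{Chow}, and the passage from rigidity to locking is in the spirit of \cite{CDR2}. Untying comes from a single virtual motion, which enlarges the filament and trims its ends. Dilation is a standard way to increase thickness in the ropelength problem \cite{CFKS}; here the free ends make it compatible with inextensibility.

Section \ref{sec:form} presents the models and the results. Section \ref{sec:tools} establishes the rigidity and dilation estimates, from which the theorems are deduced in Section \ref{sec:proofs}. Section \ref{sec:disc} discusses what remains open.

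\section{Problem formulation and main results}\label{sec:form}

\subsection{Continuous model}

The filament has length $L$, bending stiffness $E>0$ and radius $a\in(0,L/\pi]$. Its centerline $r(t,s)\in\R^3$ is parametrized by arclength $s\in[0,L]$. We set
\[
\Lambda=\{(s,\sigma)\in[0,L]^2:\ \sigma-s\ge\pi a\},\qquad [v](s,\sigma)=v(\sigma)-v(s).
\]
The admissible configurations and the bending energy are
\[
\K_a=\big\{r\in H^2(0,L):\ |r_s|=1,\ |r_{ss}|\le 1/a,\ |[r]|\ge 2a\text{ on }\Lambda\big\},\qquad
\E(r)=\frac E2\int_0^L|r_{ss}|^2\dd s .
\]
The two inequalities form the usual thickness constraint \cite{GMSM,CFKS}: the tube of radius $a$ around the centerline overlaps itself neither locally nor globally.

According to RFT, the fluid exerts the force density
\[
f=\C(r_s)\dot r,\qquad \C(e)=-\big(c_\perp I+(c_\parallel-c_\perp)\,ee^\intercal\big),
\]
with $c_\parallel,c_\perp>0$. We write $\zeta=\max(c_\parallel,c_\perp)$. Both ends are free and contact is frictionless. The internal force $n$ and moment $m$ then satisfy
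\begin{equation}\label{eq:strong}
n_s+f+f_c=0,\qquad m_s+r_s\times n=0,\qquad m=(E+\beta)\,r_s\times r_{ss},
\end{equation}
where $f_c$ is the contact force and $\beta$ is the reaction to the curvature bound.

As in the static theory \cite{SM}, contact forces are measures, so we use the weak form of \eqref{eq:strong}. We say that $r\in\K_a$ is \emph{balanced} by $f\in L^2(0,L)$ if there are $\tau,\beta\in L^2(0,L)$ and a finite measure $\mu\ge0$ on $\Lambda$ such that
\begin{equation}\label{eq:weak}
\int_0^L\big((E+\beta)\,r_{ss}\cdot v_{ss}+\tau\,r_s\cdot v_s\big)\dd s=\int_0^Lf\cdot v\dd s+\int_\Lambda[r]\cdot[v]\dd\mu
\end{equation}
for all $v\in H^2(0,L)$. Here $\beta\ge0$ vanishes where $|r_{ss}|<1/a$, and $\mu$ is carried by the contact set $\{|[r]|=2a\}$.

A \emph{solution} is a map $r$ that belongs to $H^1(0,T;L^2(0,L))$ for all $T$, takes values in $\K_a$, is balanced by $\C(r_s)\dot r$ for a.e.\ $t$, and satisfies the energy inequality
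\begin{equation}\label{eq:energy}
\E(r(t'))+\int_t^{t'}\D\le\E(r(t)),\qquad \D=-\int_0^L\C(r_s)\dot r\cdot\dot r\dd s,
\end{equation}
for a.e.\ $t>0$ and all $t'>t$. We also allow $a=0$. This means that the two inequalities in $\K_a$ are dropped and that $\beta=0$, $\mu=0$, which gives the classical equations of \cite{AO,ALLM}.

\subsection{$N$-link model}

Let $h=L/N$, and let $\mathcal V_h$ be the space of continuous maps $[0,L]\to\R^3$ that are affine between the nodes $ih$. For $v\in\mathcal V_h$, we write
\[
v_i=v(ih),\qquad v_i'=\frac{v_i-v_{i-1}}h\quad(1\le i\le N),\qquad v_i''=\frac{v'_{i+1}-v'_i}h\quad(1\le i\le N-1).
\]
An \emph{$N$-link chain} is a map $r\in\mathcal V_h$ such that all the vectors $e_i=r_i'$ have norm one. If $\vartheta_i$ is the angle between $e_i$ and $e_{i+1}$, its energy is
\[
\E_h(r)=\frac E{2h}\sum_{i=1}^{N-1}\vartheta_i^2 .
\]
A chain is \emph{simple} if it is injective. Simple chains form an open subset of $\R^3\times(\mathbb S^2)^N$. A simple chain is \emph{locked} if no continuous path of simple chains joins it to a straight one. Every model of impenetrable links keeps the chain simple, whether it uses a positive thickness, a repulsive barrier or lubrication forces. Locking is therefore independent of the contact law and of the hydrodynamics.

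For links that are short compared with the radius $a>0$, we impose the thickness constraint at the nodes. Let $\K_{a,h}$ be the set of chains such that $\vartheta_i\le h/a$ for all $i$, and $|[r]|\ge2a$ at all pairs of nodes in $\Lambda$. Put $\gamma_i=\vartheta_i/\sin\vartheta_i$, with $\gamma_i=1$ if $\vartheta_i=0$. We say that $r\in\K_{a,h}$ is balanced by $f$ if
\begin{equation}\label{eq:weakh}
\sum_{i=1}^{N-1}h\,(E\gamma_i+\beta_i)\,r_i''\cdot v_i''+\sum_{i=1}^Nh\,\tau_i\,e_i\cdot v_i'=\int_0^Lf\cdot v\dd s+\int_\Lambda[r]\cdot[v]\dd\mu
\end{equation}
for all $v\in\mathcal V_h$. Here $\tau_i\in\R$, the number $\beta_i\ge0$ vanishes if $\vartheta_i<h/a$, and $\mu\ge0$ is carried by the pairs of nodes in $\Lambda$ at distance $2a$. The terms containing $\gamma_i$ form the differential of $\E_h$.

An \emph{$N$-link solution} is a locally Lipschitz path $r^h(t)$ in $\K_{a,h}$ that is balanced by $\C(r^h_s)\dot r^h$ for a.e.\ $t$, with multipliers measurable in $t$. For a planar chain with no active constraint, \eqref{eq:weakh} is the force and torque balance of \cite{ALLM}.

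\subsection{Main results}

\begin{theorem}[Locked equilateral chains]\label{thm:lock}
There are an integer $J\ge2$ and constants $C_0,N_0$ such that, for every $N\ge N_0$, there is a simple $N$-link chain $r^{h,0}$ in $\R^3$ with the following properties.
\begin{enumerate}
\item Its joint angles are at most $C_0/N$, so that $\E_h(r^{h,0})\le C_0^2E/(2L)$. As $N\to\infty$, $r^{h,0}$ converges uniformly to a circle of length $L/J$ covered $J$ times.
\item Every chain $r^h$ joined to $r^{h,0}$ by a continuous path of simple chains satisfies
\[
|r^h(s+L/J)-r^h(s)|\le C_0h\qquad\text{for }0\le s\le L-L/J .
\]
In particular $|r^h(L)-r^h(0)|\le JC_0h<L$, and $r^{h,0}$ is locked.
\end{enumerate}
\end{theorem}

\begin{corollary}[Random chains and stuck unknots]\label{cor}
Let $N\ge N_0$.
\begin{enumerate}
\item A chain with independent, uniformly distributed link directions is locked with probability at least $1-e^{-cN}$, where $c>0$ does not depend on $N$.
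\item There is an unknotted equilateral polygon with $2N+4$ edges that cannot be deformed into the regular planar polygon through simple equilateral polygons.
\end{enumerate}
\end{corollary}

The next result shows that nothing of this kind happens to the continuous filament.

\begin{theorem}[Untying in a universal time]\label{thm:untie}
Let $0\le a\le L/\pi$ and $t_0=\zeta L^4/(96E)$. Every solution of the continuous model satisfies
\begin{equation}\label{eq:decay}
\E(r(t))\le\frac{\zeta L^3}{3t}\quad(t>0),\qquad \E(r(t))\le\frac{32E}{L}\,e^{1-t/t_0}\quad(t\ge t_0).
\end{equation}
For all $t\ge 3t_0=\zeta L^4/(32E)$, the filament has total curvature less than $\pi$, is a graph over a line, has no self-contact, and satisfies $|r(t,L)-r(t,0)|\ge L/11$.

If $a>0$ and $h\le a^3/L^2$, every $N$-link solution satisfies $\E_h(r^h(t))\le9\zeta L^3/t$. It is a graph over a line for all $t\ge2\zeta L^4/E$.
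\end{theorem}

\begin{theorem}[Convergence for short links]\label{thm:conv}
Let $0<a\le L/\pi$ and $h\le a^3/L^2$. Every chain $r^{h,0}\in\K_{a,h}$ is the initial value of a global $N$-link solution $r^h$. If $r^{h,0}\to r^0$ in $L^2(0,L)$ as $h\to0$, then a subsequence of $(r^h)_h$ converges, uniformly on bounded time intervals, to a solution of the continuous model with initial value $r^0$. Every $r^0\in\K_a$ is the limit of such initial chains, and hence is the initial value of a global solution.
\end{theorem}

Let us compare these statements with \cite[Theorem 2.2]{ALLM}. That theorem assumes that the initial chains converge in $L^2$ to a $C^2$ curve and have bounded energy. The chains of Theorem \ref{thm:lock} meet both assumptions, and they are admissible for links of small enough positive radius. Yet, under any dynamics that keeps them simple, their ends stay within $O(h)$ of each other forever. By Theorem \ref{thm:untie}, the ends of every continuous solution are at least $L/11$ apart after time $3t_0$, whatever $a\ge0$. Convergence therefore fails for impenetrable links in three dimensions unless the link length is related to the thickness. Theorem \ref{thm:conv} gives one sufficient relation.

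For $a=0$, convergence to a straight segment is proved in \cite[Theorem 1.1]{AO}. Theorem \ref{thm:untie} adds bounds that are independent of the initial data and remain valid in the presence of contact. The time $\zeta L^4/E$ is the ordinary relaxation time of a gently bent filament, so knots do not lengthen this time scale.

\section{Weave rigidity and dilation estimates}\label{sec:tools}

\subsection{Rigidity of dense weaves}

In this subsection, points are written $P=(x,z)\in\R^2\times\R$, and vectors $\xi=(\xi^x,\xi^z)$. For $X=(p,q)\in\R^2\times\R^2$ and $c\in\R$, let
\[
\Sigma(X,c)=\{(p+tq,\,c+t):\ |t|\le1/2\}
\]
be the segment of \emph{slope} $q$ and \emph{height} $c$. It is called \emph{standard} if $X$ belongs to
\[
D=\{(p,q):\ |p|\le1,\ 1\le|q|\le2\}.
\]
Two segments are $\varepsilon$-close if their endpoints are. An \emph{$\varepsilon$-weave} is a finite family of polygonal arcs, with vertices $P_i$, that satisfies the three conditions below. A \emph{joint} is a vertex shared by two consecutive links of an arc.
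\begin{itemize}
\item[(W1)] Every link is $\varepsilon$-close to a standard segment of height $|c|\le12$.
\item[(W2)] Every standard segment of height $|c|\le9$ is $\varepsilon$-close to a link that has a joint at both ends.
\item[(W3)] Every link meeting the slab $|z|\le6$ has at least one joint, and the two slopes at any joint differ by at least $1$.
\end{itemize}

The \emph{orientation} of two segments $[P_0,P_1]$ and $[P_2,P_3]$, both directed upwards, is the sign of $\det(P_1-P_0,P_2-P_0,P_3-P_0)$. It vanishes exactly when they are coplanar. Two links without a common vertex are \emph{$\delta$-crossing} if, whenever their endpoints are moved by at most $\delta$, they can be coplanar only by intersecting. If two nonparallel segments meet at a point interior to both, then all pairs of links close enough to them are $\delta$-crossing for small $\delta$.

\begin{proposition}[Rigidity]\label{prop:rigid}
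Given $\lambda>0$, the following holds for all sufficiently small $\delta>0$. Let $(P_i)$ be a $\delta^3$-weave, and let $P_i'=P_i+\delta\xi_i$ with $|\xi_i|\le1$. Assume that
\begin{itemize}
\item[\rm(H1)] every $\delta$-crossing pair of links has the same nonzero orientation in $(P_i)$ and in $(P'_i)$;
\item[\rm(H2)] some linear map $A$ sends all the links of $(P_i')$ to segments of length $1$.
\end{itemize}
Then there is an orientation-preserving affine map $g$ such that $|g^{-1}(P_i')-P_i|\le\lambda\delta$ for all vertices $P_i$ in the slab $|z|\le5$.
\end{proposition}

\begin{proof}
Suppose that the statement fails along a sequence $\delta\to0$. We omit the index of this sequence and pass to subsequences freely. We shall find an affine vector field $u$ such that $\xi_i-u(P_i)\to0$ uniformly on the vertices with $|z|\le5$. The map $g=\mathrm{id}+\delta u$ then gives a contradiction.

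\point{Point 1. Coordinates on lines.}
Fix a height $c$ with $|c|\le8$, and identify $X\in\R^4$ with the line containing $\Sigma(X,c)$. Let
\[
Q(X)=p\wedge q=p_1q_2-p_2q_1,
\]
and let $B$ be the symmetric bilinear form of $Q$, which has signature $(2,2)$. Up to a fixed sign convention, the orientation of two links with lines $X,X'$ is the sign of $Q(X'-X)$. Define the cone
\[
\Nc=\{(-te,e):\ e\in\R^2\setminus\{0\},\ |t|<1/2\}.
\]
For $\nu=(-te,e)\in\Nc$, we have $Q(\nu)=0$, and the segments $\Sigma(X,c)$ and $\Sigma(X+\nu,c)$ meet at their interior point of height $c+t$. Moreover,
\begin{equation}\label{eq:Bnu}
2B(v,\nu)=(v_p+tv_q)\wedge e\qquad\text{for all }v=(v_p,v_q)\in\R^4 .
\end{equation}
Expanding in powers of $t$ gives two facts. A linear form that vanishes on a nonempty open part of $\Nc$ is zero, and a quadratic form that vanishes on $\Nc$ is a multiple of $Q$.

If a link $S$ has line $X=(p,q)$, we write the line of the displaced link as $X+\delta v(S)$. At each endpoint $P_i=(x_i,z_i)$ of $S$,
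\begin{equation}\label{eq:vxi}
v_p+(z_i-c)v_q=\xi_i^x-\xi_i^z\,q+O(\delta).
\end{equation}
In particular, $v(S)$ is bounded. Now take links $S,S'$ with lines $X,X'$, one pair for each $\delta$, that converge to nonparallel segments meeting at a point interior to both. By (H1), $Q(X'-X)$ has the same sign as
\[
Q(X'-X)+2\delta B\big(v(S')-v(S),X'-X\big)+O(\delta^2).
\]
Therefore, for either choice of sign,
\begin{equation}\label{eq:onesided}
0<\pm Q(X'-X)=O(\delta^2)\quad\Longrightarrow\quad\pm B\big(v(S')-v(S),X'-X\big)\ge-O(\delta).
\end{equation}

We shall compare $v$ with the motions of lines induced by the projective vector fields
\begin{equation}\label{eq:proj}
u(P)=u_0+UP+(k\cdot P)P,\qquad u_0,k\in\R^3,\quad U\in\R^{3\times3}.
\end{equation}
For such a field, define $v^u(X)$ by
\begin{equation}\label{eq:vu}
v^u_p+tv^u_q=u^x(P_t)-u^z(P_t)\,q,\qquad P_t=(p+tq,c+t),\quad t\in\R .
\end{equation}
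This makes sense because the terms in $t^2$ on the right cancel. By \eqref{eq:Bnu},
\begin{equation}\label{eq:exact}
B\big(v^u(X+\nu)-v^u(X),\nu\big)=0\qquad\text{for all }X\in\R^4,\ \nu\in\Nc .
\end{equation}
A smooth field $w$ is called \emph{conformal Killing} if, at each point, the quadratic form $\nu\mapsto B(\partial_\nu w,\nu)$ is a multiple of $Q$. By the infinitesimal Liouville theorem \cite[Chapter 1]{Schott}, the conformal Killing fields on a connected open subset of $\R^4$ are polynomials and form a space of dimension $15$. The fields $v^u$ are conformal Killing by \eqref{eq:exact}. The map $u\mapsto v^u$ is injective, since $v^u=0$ makes $u(P)$ parallel to every non-horizontal line through $P$. As the fields \eqref{eq:proj} also form a space of dimension $15$, every conformal Killing field is of the form $v^u$.

\point{Point 2. Incident lines stay almost incident.}
Let $\Omega$ be the interior of $D$, which is connected. For $X\in\Omega$, use (W2) to select a link $S(X)$ that is $\delta^3$-close to $\Sigma(X,c)$, measurably in $X$. Set $w_\delta(X)=v(S(X))$. We claim that
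\begin{equation}\label{eq:twosided}
B\big(w_\delta(X+\nu)-w_\delta(X),\nu\big)\to0,
\end{equation}
locally uniformly on the set of $(X,\nu)\in\Omega\times\Nc$ such that $[X,X+\nu]\subset\Omega$.

Write $\nu=(-te,e)$, let $e^\perp$ be the rotation of $e$ by $\pi/2$, and put $F_\pm=(\pm e-te^\perp,e^\perp)$. Then $B(F_\pm,\nu)=0$ and $Q(F_\pm)=\pm|e|^2$. The two lines $Y_\pm=X+\nu/2+\delta F_\pm$ thus satisfy
\[
Q(Y_\pm-X)=Q(X+\nu-Y_\pm)=\pm\delta^2|e|^2 .
\]
Replacing each line by that of its selected link changes these quantities by $O(\delta^3)$. Hence \eqref{eq:onesided} applies to both pairs and gives
\[
\pm B\big(w_\delta(Y_\pm)-w_\delta(X),\nu\big)\ge-o(1),\qquad
\pm B\big(w_\delta(X+\nu)-w_\delta(Y_\pm),\nu\big)\ge-o(1).
\]
We add these inequalities, once for each sign, and obtain \eqref{eq:twosided}. The argument allows $(X,\nu)$ to vary with $\delta$ along any convergent sequence, which proves the local uniformity.

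\point{Point 3. Convergence of $w_\delta$.}
The functions $w_\delta$ are bounded, so we may assume that they converge weakly-$*$ in $L^\infty(\Omega)$ to some $w$. By \eqref{eq:twosided}, every mollification $\tilde w$ of $w$ satisfies $B(\partial_\nu\tilde w,\nu)=0$ for $\nu\in\Nc$, and is therefore conformal Killing. These fields form a finite-dimensional space of polynomials and $\Omega$ is connected. Hence $w=v^u$ for some projective field $u$.

The convergence is in fact locally uniform. Fix $X_0\in\Omega$. Choose sixteen short vectors $\nu_{jl}\in\Nc$, $1\le j,l\le4$, any four of which are linearly independent. For each $j$, let $(\nu^*_{jl})_l$ be the basis dual to $(\nu_{jl})_l$ with respect to $B$, and define
\[
\mathcal M_jF(X)=\sum_{l=1}^4\nu^*_{jl}\int_1^2B\big(F(X+t\nu_{jl}),\nu_{jl}\big)\dd t .
\]
By \eqref{eq:exact} and \eqref{eq:twosided}, the difference $F_\delta=w_\delta-v^u$ satisfies $F_\delta=\mathcal M_jF_\delta+o(1)$ uniformly on a ball around $X_0$. If the $\nu_{jl}$ are short enough, we can iterate, and on a smaller ball
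\[
F_\delta=\mathcal M_1\mathcal M_2\mathcal M_3\mathcal M_4F_\delta+o(1).
\]
Each term of this product integrates $F_\delta$ along four independent directions, that is, over a translate of a fixed parallelepiped of positive volume. Since $F_\delta$ tends to zero weakly-$*$, such integrals tend to zero uniformly in the translation. Thus $w_\delta\to v^u$ locally uniformly in $\Omega$.

\point{Point 4. Control of all the lines.}
Take any sequence of links $S$, with lines $X$, that converges to a standard segment $\Sigma((p,q),c')$ with $0<|c'-c|\le1/8$. Let $X_\infty$ be the limit of $X$, and put $t=c'-c$. Choose $q'\ne q$ with $1<|q'|<2$, pointing in the direction of $tp$ (or in any direction if $p=0$). Then $|p-tq'|<1$, so $Y=(p-tq',q')$ belongs to $\Omega$. The segment $\Sigma(Y,c)$ passes through the midpoint $(p,c')$ of the limit of $S$.

Hence $Y-X_\infty\in\Nc$. For every $\nu\in\Nc$ near $Y-X_\infty$, the line $X_\infty+\nu$ is in $\Omega$, and $\Sigma(X_\infty+\nu,c)$ meets the limit of $S$ at a point interior to both. For such a $\nu$, choose $F\in\R^4$ with $B(\nu,F)>0$, and apply \eqref{eq:onesided} to $S$ and each of the links $S(X+\nu\pm\delta^2F)$. By Point 3, the values of $v$ on these two links both tend to $v^u(X_\infty+\nu)$. With \eqref{eq:exact}, this gives
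\[
B(v(S),\nu)\to B(v^u(X_\infty+\nu),\nu)=B(v^u(X_\infty),\nu).
\]
These vectors $\nu$ span $\R^4$, so $v(S)\to v^u(X_\infty)$.

We apply this to the finitely many heights $c\in\frac18\mathbb Z\cap[-8,8]$. The fields $u$ obtained for two consecutive heights induce the same motion on an open set of lines, namely the lines of the standard segments of intermediate height. They therefore coincide. So there is a single field $u$ such that, by \eqref{eq:vxi} and \eqref{eq:vu},
\begin{equation}\label{eq:normal}
\big(\xi_i-u(P_i)\big)^x-\big(\xi_i-u(P_i)\big)^z\,q\to0
\end{equation}
for each endpoint $P_i$ of each link of slope $q$ and height in $[-8,8]$. The convergence is uniform because, by (W1), every sequence of links has a subsequence converging to a standard segment.

\point{Point 5. Joints and lengths.}
At a joint with $|z|\le7$, \eqref{eq:normal} holds for two slopes that differ by at least $1$. Hence $\xi_i-u(P_i)\to0$ uniformly on these joints.

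We now use (H2). The displaced link vectors approximate all the vectors $(q,1)$ with $1\le|q|\le2$, so the maps $A$ are bounded. Any limit $A_\infty$ satisfies $|A_\infty(q,1)|=1$ for all these $q$, and therefore $|A_\infty\xi|=|\xi^z|$ for all $\xi$. Consider a link that is $\delta^3$-close to a standard segment of slope $q$. Let $\Delta\xi$ be the value of $\xi$ at its upper end minus the value at its lower end. Then (H2) reads
\[
1=|A(q,1)|^2+2\delta\,\Delta\xi^z+o(\delta).
\]
Consequently,
\begin{equation}\label{eq:same}
\text{links $\delta^3$-close to standard segments of equal slope have the same $\Delta\xi^z$, up to $o(1)$.}
\end{equation}
Apply this to the links with two joints given by (W2). With $d=(q,1)$, we find that
\[
u^z(P+d/2)-u^z(P-d/2)=(Ud)^z+k\cdot P+(k\cdot d)\,z
\]
is independent of $P=(x,z)$ in an open set. This forces $k^x=0$, and then $2k^z=0$. So $u$ is affine.

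Finally, let $P_i$ be an end of an arc, with $|z_i|\le5$. The other end of its link is a joint, by (W3). Comparing this link, through \eqref{eq:same}, with a link that has two joints shows that $(\xi_i-u(P_i))^z\to0$. Then \eqref{eq:normal} gives $\xi_i-u(P_i)\to0$, which completes the proof.
\end{proof}

\subsection{Dilation estimates}

We return to the notation of Section \ref{sec:form}. For $a>0$, let $\rho(l)=2a\sin\big(\min(l,\pi a)/(2a)\big)$. This function is $C^1$ and nondecreasing, and it equals $2a$ for $l\ge\pi a$.

\begin{lemma}[Chords]\label{lem:chord}
The inequality $|r(\sigma)-r(s)|\ge\rho(\sigma-s)$ holds for all $s<\sigma$ if $r\in\K_a$, and for all nodes $s<\sigma$ if $r\in\K_{a,h}$.
\end{lemma}

\begin{proof}
Only the case $\sigma-s<\pi a$ needs a proof. For $r\in\K_a$, the tangent at distance $l$ from the middle of the arc makes an angle at most $l/a$ with the middle tangent. Projecting the chord on the middle tangent gives the bound. For an arc of $j$ links, we project on the middle link, or on the bisector of the two middle links. The chord is then at least
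\[
\sum_{i=1}^jh\cos\Big(\Big(i-\frac{j+1}2\Big)\frac ha\Big)=h\,\frac{\sin(jh/2a)}{\sin(h/2a)}\ge\rho(jh).\qedhere
\]
\end{proof}

Enlarging a filament about its midpoint and trimming it back to length $L$ produces the virtual velocity
\[
Z(s)=r(s)-r(L/2)-(s-L/2)\,r_s(s).
\]
This motion lowers the energy and opens every contact.

\begin{proposition}[Dilation of a filament]\label{prop:dil}
Let $a\ge0$. If $r\in\K_a$ is balanced by $f$, then
\[
\E(r)\le-\int_0^Lf\cdot Z\dd s,\qquad \|Z\|_{L^2}^2\le\min\Big(\frac{L^3}3,\ \frac{L^4}{96E}\,\E(r)\Big).
\]
\end{proposition}

\begin{proof}
We first check that $Z\in H^2$. The right-hand side of \eqref{eq:weak} is the integral of $v$ against a finite measure, and it vanishes for constant $v$. It can thus be written $\int n\cdot v_s$ with $n$ bounded. With $b=(E+\beta)r_{ss}$, equation \eqref{eq:weak} then says that
\[
b\in H^1(0,L),\qquad b_s=\tau r_s-n,\qquad b(0)=b(L)=0 .
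\]
(Setting $m=r_s\times b$ recovers \eqref{eq:strong}.) The conditions on $\beta$ mean that $r_{ss}$ is the projection of $b/E$ on the ball of radius $1/a$; if $a=0$, simply $r_{ss}=b/E$. Differentiating $b\cdot r_s=0$ gives $\tau=n\cdot r_s-b\cdot r_{ss}$, which is bounded. Hence $b$ and $r_{ss}$ are Lipschitz and vanish at both ends, and $Z\in W^{2,\infty}$.

Take $v=Z$ in \eqref{eq:weak}. Since $Z_s=-(s-L/2)r_{ss}$, the term in $\tau$ vanishes. Next, $Z_{ss}=-r_{ss}-(s-L/2)r_{sss}$. We have $\beta\,r_{ss}\cdot r_{sss}=0$ a.e., because $|r_{ss}|$ is constant on the set $\{\beta>0\}$. An integration by parts yields
\[
\int_0^Lb\cdot Z_{ss}\dd s=-\int_0^L(E+\beta)|r_{ss}|^2\dd s+\frac E2\int_0^L|r_{ss}|^2\dd s\le-\E(r).
\]

At a contact pair $(s,\sigma)$, the nonnegative $C^1$ function $|[r]|^2-\rho(\sigma-s)^2$ vanishes, and $\rho'(\sigma-s)=0$. Varying $s$ and $\sigma$ gives
\begin{equation}\label{eq:contact}
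[r]\cdot r_s(s)\le0,\qquad[r]\cdot r_s(\sigma)\le0,
\end{equation}
with equality in the first relation unless $s=0$, and in the second unless $\sigma=L$. Therefore
\[
[r]\cdot[Z]=4a^2-(\sigma-L/2)\,[r]\cdot r_s(\sigma)+(s-L/2)\,[r]\cdot r_s(s)\ge4a^2 .
\]
The contact term in \eqref{eq:weak} is thus nonnegative, and the first inequality follows.

For the second one, $|Z(s)|\le2|s-L/2|$ gives the bound $L^3/3$. On each half $I$ of $[0,L]$, the Cauchy--Schwarz inequality gives $|Z(s)|^2\le\frac13|s-L/2|^3\|r_{ss}\|^2_{L^2(I)}$. Integrating, we get $\|Z\|_{L^2}^2\le\frac{L^4}{192}\|r_{ss}\|_{L^2}^2$.
\end{proof}

A chain cannot be trimmed, because its links have fixed length. For short links, however, an upwind version of $Z$ has the same effect.

\begin{proposition}[Dilation of a chain]\label{prop:dilh}
Let $0<a\le L/\pi$, $h\le a^3/L^2$ and $r\in\K_{a,h}$. There is $Z^h\in\mathcal V_h$, with $|Z^h|\le3L$, that preserves the link lengths to first order and points strictly inside every active inequality constraint. If $r$ is balanced by $f$, then
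\begin{equation}\label{eq:dilh}
\E_h(r)+2a^2\mu(\Lambda)\le-\int_0^Lf\cdot Z^h\dd s .
\end{equation}
Moreover, with $r_0''=r_N''=0$ and a constant $C$ independent of $h$,
\begin{equation}\label{eq:mult}
\mu(\Lambda)+\max_i\beta_i+\max_i|\tau_i|+\max_i\frac{|r_i''-r''_{i-1}|}h\le C\|f\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
We write $Z$ for $Z^h$, and define it by $Z_0=0$, $Z_1'=0$ and
\[
Z'_{i+1}=i\gamma_i\,(e_i-\cos\vartheta_i\,e_{i+1}),\qquad1\le i\le N-1 .
\]
Then $Z'_{i+1}\perp e_{i+1}$ and $|Z'_{i+1}|=i\vartheta_i$. In particular, lengths are preserved to first order.

\point{Joints.} With $\vartheta_0=0$,
\[
\gamma_ih^2\,r_i''\cdot Z_i''=-\gamma_i\big(e_i\cdot Z'_{i+1}+e_{i+1}\cdot Z_i'\big)\le-i\vartheta_i^2+(i-1)\vartheta_i\vartheta_{i-1}.
\]
This is negative when $\vartheta_i=h/a$, since $\vartheta_{i-1}\le h/a$. Using $2\vartheta_i\vartheta_{i-1}\le\vartheta_i^2+\vartheta_{i-1}^2$, we also find that the sum over $i$ is at most $-\frac12\sum\vartheta_i^2$. Hence the left-hand side of \eqref{eq:weakh}, with $v=Z$, is at most $-\E_h(r)$.

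\point{Contacts.} Taylor's formula along the great circle from $e_{i+1}$ to $e_i$ gives
\[
|Z'_{i+1}+i(e_{i+1}-e_i)|\le i\vartheta_i^2/2 .
\]
Summing by parts, we obtain
\[
Z_j=r_j-r_0-jh\,e_j+\epsilon_j,\qquad|\epsilon_j-\epsilon_l|\le\frac{hL^2}{4a^2}\le\frac a4,
\]
where $\epsilon_0=0$ and the term $jh\,e_j$ is absent for $j=0$. In particular $|Z|\le3L$. Let the nodes $l<j$ be in contact. Lemma \ref{lem:chord}, applied to the nodes $l$ and $j-1$, gives
\[
\big|[r]-he_j\big|^2\ge\rho(\pi a-h)^2\ge4a^2-h^2,
\]
so that $[r]\cdot e_j\le h$. If $l\ge1$, the nodes $l-1$ and $j$ give $[r]\cdot e_l\ge-h$ in the same way. Therefore
\[
[r]\cdot[Z]\ge4a^2-2Lh-a^2/2\ge2a^2 .
\]
This proves the first assertion and \eqref{eq:dilh}.

\point{Multipliers.} The bound on $\mu(\Lambda)$ follows from \eqref{eq:dilh}. Put $b_i=(E\gamma_i+\beta_i)r_i''$, $b_0=b_N=0$, and
\[
n_i=\tau_ie_i-(b_i-b_{i-1})/h .
\]
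The left-hand side of \eqref{eq:weakh} equals $\sum h\,n_i\cdot v_i'$. Testing with functions $v$ that have a single nonzero $v_i'$ gives $|n_i|\le C\|f\|_{L^2}$. The moments $m_i=e_i\times b_i=e_{i+1}\times b_i$ satisfy $m_i-m_{i-1}=-h\,e_i\times n_i$ and $m_0=0$. Since $|m_i|=|b_i|\cos(\vartheta_i/2)$, we get $|b_i|\le C\|f\|_{L^2}$. This bounds $\beta_i$, because $|r_i''|\ge1/(2a)$ when $\beta_i>0$. It also bounds
\[
\tau_i=n_i\cdot e_i-\tfrac12\big(b_i\cdot r_i''+b_{i-1}\cdot r''_{i-1}\big),
\]
and hence $(b_i-b_{i-1})/h$.

Finally, $b_i-Er_i''$ is a nonnegative multiple of $r_i''$, and its norm is nondecreasing in $|r_i''|$. Hence $(b_i-b_{i-1})\cdot(r_i''-r''_{i-1})\ge E|r_i''-r''_{i-1}|^2$, which gives the last bound in \eqref{eq:mult}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lock}}

We wind a zigzag chain many times around a circle, so that each short piece of the resulting bundle is an affine image of a weave. We work with links of length $1$ and rescale at the end.

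Let $\lambda>0$ be a small absolute constant, to be fixed in the last step. Take $\delta$ as in Proposition \ref{prop:rigid}, and smaller than a suitable absolute constant. Set $\varepsilon=\delta^3$.

\point{Construction of the chain.}
Fix an integer $J_1\ge20/\varepsilon$, and put $\omega=2/J_1$ and $K=1000/\varepsilon$. Choose a finite $(\varepsilon/10)$-dense subset of $D$. Then choose an integer $J$ and a Lipschitz path $(p,q):[0,J]\to D$ that rests at each point of this subset during an interval of length $J_1+2$ contained in $[1,J-1]$. These data are now fixed, and the symbols $O$ and $o$ refer to $N\to\infty$.

Let $M$ be the largest even integer not exceeding $N/J$. Define $R$ and $\eta$ by $2\pi R=M+\omega$ and $\eta=K/R$. In the cylindrical frame $(\be_r(\varphi),\be_\varphi(\varphi),\be_3)$, set
\[
x_i=\eta\alpha_i\,\be_3+(R+\eta\alpha_i')\,\be_r(\varphi_i),\qquad(\alpha_i,\alpha_i')=p(iJ/N)+\tfrac12(-1)^iq(iJ/N),
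\]
for $0\le i\le N$. Here $\varphi_0=0$, and $\varphi_{i+1}\in(\varphi_i,\varphi_i+\pi)$ is determined by
\[
1=|x_{i+1}-x_i|^2=O(\eta^2)+4(R+\eta\alpha_i')(R+\eta\alpha'_{i+1})\sin^2\frac{\varphi_{i+1}-\varphi_i}2 .
\]
This gives $R(\varphi_{i+1}-\varphi_i)=1+O(N^{-2})$, and hence
\[
R\varphi_i=i+O(1/N),\qquad x_{i+1}-x_i=\be_\varphi(\varphi_i)+O(1/N).
\]
So the joint angles are $O(1/N)$. After scaling by $h$, the chain converges uniformly to the $J$-fold circle of radius $L/(2\pi J)$.

The chains in which two nonadjacent links are coplanar, or two adjacent links are collinear, form a finite union of proper analytic subsets of $\R^3\times(\mathbb S^2)^N$. We move the vertices by less than $N^{-3}$, keeping the lengths, so as to avoid this set. We keep the notation $x_i$. The chain is now simple and has the first property of the theorem.

\point{Local coordinates.}
Let $\Phi$ be the set of multiples of $2\pi/(M+1)$, modulo $2\pi$. For $\varphi\in\Phi$, define the orientation-preserving affine map
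\[
T_\varphi(x)=\Big(\frac{x\cdot\be_3}\eta,\ \frac{x\cdot\be_r(\varphi)-R}\eta,\ x\cdot\be_\varphi(\varphi)\Big).
\]
The \emph{window} $I_\varphi$ is the set of indices $i$ such that $|\varphi_i-\varphi-2\pi j|\le11/R$ for some integer $j$, which numbers the turn. For these indices, uniformly,
\[
P_i:=T_\varphi(x_i)=\Big(\alpha_i,\ \alpha_i'-\frac{z_i^2}{2K},\ z_i\Big)+o(1),\qquad z_i=i-R\varphi-j(M+\omega).
\]
For large $N$, the points $(P_i)_{i\in I_\varphi}$ form an $\varepsilon$-weave. Indeed, $z_i^2/(2K)\le\varepsilon/10$, and along each turn the links alternate between slopes close to $q$ and to $-q$, with midpoints close to $p$. This gives (W1) and (W3). Since $M$ is even, the even vertices of turn $j$ have heights $-R\varphi-j\omega$ modulo $2$. Over $J_1$ consecutive turns, these heights fill $\R/2\mathbb Z$ with spacing $\omega\le\varepsilon/10$. Each point of the dense subset of $D$ is held during that many turns, which gives (W2).

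We also note that, if $R|\varphi'-\varphi|\le12$, then $T_{\varphi'}T_\varphi^{-1}$ has a bounded translation part, and its linear part is within $O(1/K)+o(1)$ of the identity.

\point{A property preserved by all motions.}
Say that a chain $(y_i)$ has property $\mathcal P(\delta')$ if, for each $\varphi\in\Phi$, there is an affine map $A$ with $\det A>0$ such that
\begin{equation}\label{eq:P}
y_i=A(P_i'),\qquad|P_i'-P_i|\le\delta',\qquad i\in I_\varphi .
\end{equation}
The chain $(x_i)$ has $\mathcal P(0)$. If $\delta'\le\delta$, the linear part of $A$ is bounded by an absolute constant. Indeed, it sends to unit vectors three link vectors close to $(1,0,1)$, $(-1,0,1)$ and $(0,1,1)$.

Let $y(t)$, $t\in[0,1]$, be a continuous path of simple chains with $y(0)=x$. We prove that $\mathcal P(\delta)$ holds along the whole path, by a continuity argument.

First, $\mathcal P(\delta)$ is closed among simple chains. The maps $A$ are bounded, so \eqref{eq:P} passes to the limit with $\det A\ge0$. Suppose that the linear part of the limit $A$ kills a unit vector $k$. Among the standard segments centered at the origin with slopes $\pm(1,0)$ and $\pm(0,1)$, two have directions $d,d'$ such that $|\det(d,d',k)|$ exceeds a positive absolute constant. As $\delta$ is small, the two nonadjacent links of $(P'_i)$ that approximate them contain points differing by a multiple of $k$. These points have the same image under $A$, which contradicts simplicity. So $\det A>0$.

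Next, assume that $\mathcal P(\delta)$ holds on $[0,t_*]$. Consider a $\delta$-crossing pair of links in a window. At each time $t\le t_*$, the corresponding links of $(P_i')$ are disjoint, because $y(t)$ is simple. They are therefore not coplanar. The determinant that defines their orientation, computed in $y(t)$, is continuous and never vanishes. Since $\det A>0$, hypothesis (H1) holds at time $t_*$. Hypothesis (H2) holds because all links of $y(t_*)$ have length $1$.

By Proposition \ref{prop:rigid}, for each $\varphi'\in\Phi$ we can replace $A$ by a map $A_{\varphi'}=A\circ g$ that satisfies \eqref{eq:P} with error $\lambda\delta$ on the central part $|z|\le5$ of the window $I_{\varphi'}$. Fix $\varphi\in\Phi$. The central parts of the windows with $R|\varphi'-\varphi|\le12$ cover $I_\varphi$, and their number is bounded by an absolute constant. Write the maps $A_{\varphi'}$ in the coordinates $T_\varphi$, which at most doubles the errors.

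By (W2), two consecutive central parts share four vertices that form a uniformly nondegenerate tetrahedron. For consecutive $\varphi',\varphi''$, the map $A_{\varphi'}^{-1}A_{\varphi''}$ is therefore within $C\lambda\delta$ of the identity on $I_\varphi$. Composing these maps, we find that $A_\varphi$ satisfies \eqref{eq:P} on all of $I_\varphi$ with error $C_1\lambda\delta$, where $C_1$ is an absolute constant.

We now fix $\lambda=1/(2C_1)$. Then $y(t_*)$ has property $\mathcal P(\delta/2)$. Keeping the same maps $A$, we see that $\mathcal P(\delta)$ holds for $t$ near $t_*$. Together with closedness, this proves $\mathcal P(\delta)$ on $[0,1]$.

\point{Conclusion.}
For $0\le i\le N-M$, we have $R(\varphi_{i+M}-\varphi_i)=2\pi R-\omega+o(1)$, so $i$ and $i+M$ belong to a common window. The points $P_i'$ of a window and the linear part of $A$ are bounded by absolute constants. Hence $|y_{i+M}-y_i|\le C$ along the whole path. Scaling by $h$ and using $0\le L/J-Mh<2h$ gives the second property of the theorem. Summing it over $s=0,L/J,\dots,L-L/J$ bounds the end-to-end distance by $JC_0h$, which is less than $L$ once $N_0>JC_0$. \qed

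\subsection{Proof of Corollary \ref{cor}}

A path of simple chains restricts to a path of simple chains on every block of consecutive links. A simple chain that contains a locked block is therefore locked.

For the first statement, we use the pattern argument familiar from random knotting \cite{SW}. Locked chains with $N_0$ links form a nonempty open set, of probability $p_0>0$. A random chain with $N$ links is almost surely simple and contains $\lfloor N/N_0\rfloor$ independent blocks. It is thus locked with probability at least $1-(1-p_0)^{\lfloor N/N_0\rfloor}$.

For the second statement, we double the chain, as is done for unequal links in \cite{CJ,Biedl}. Let $x_0,\dots,x_N$ be a locked chain with unit links, no two consecutive ones being collinear. Extend it at its ends by unit links with directions $\nu_0$ and $\nu_1$, and let $v$ be a unit vector orthogonal to both. For generic $\nu_0,\nu_1$, the extended chain $\Gamma$ is simple, and $v$ is transverse to the plane of any two consecutive links of $\Gamma$. For small $t>0$, the band $\Gamma+[0,t]v$ is then an embedded disk. Put
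\[
w_0=x_0+\tfrac t2v+\sqrt{1-t^2/4}\;\nu_0,\qquad w_1=x_N+\tfrac t2v+\sqrt{1-t^2/4}\;\nu_1 .
\]
The closed polygon $x_0,\dots,x_N,\,w_1,\,x_N+tv,\dots,x_0+tv,\,w_0$ has $2N+4$ unit edges. It bounds a disk inside the band, so it is unknotted.

In the regular polygon with $2N+4$ edges, any $N$ consecutive edges have total turning less than $\pi$. They can be straightened by shrinking all their joint angles to zero. A deformation of our polygon into the regular one would therefore unlock $x_0,\dots,x_N$, which is impossible. \qed

\subsection{Proof of Theorem \ref{thm:untie}}

\point{Decay of the energy.}
The drag $f=\C(r_s)\dot r$ satisfies $\|f\|_{L^2}^2\le\zeta\D$. Proposition \ref{prop:dil} gives $\E^2\le\zeta\D\,\|Z\|_{L^2}^2$, and so, for a.e.\ $t$,
\[
\D\ge\max\Big(\frac{3\E^2}{\zeta L^3},\ \frac{\E}{t_0}\Big).
\]
By \eqref{eq:energy}, $\E(r(t))$ agrees a.e.\ with a nonincreasing function whose derivative is at most $-\D$ a.e. As long as this function is positive, its reciprocal grows at rate at least $3/(\zeta L^3)$, and its logarithm decreases at rate at least $1/t_0$. Since $\zeta L^3/(3t_0)=32E/L$, this proves \eqref{eq:decay} for a.e.\ $t$. Inequality \eqref{eq:energy} extends it to all $t$.

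\point{Shape after time $3t_0$.}
For $t\ge3t_0$, the total curvature $\Theta$ satisfies
\[
\Theta^2\le2L\E/E\le64e^{-2},\qquad\text{so that}\qquad\Theta\le 8/e<\pi .
\]
The curve traced by $r_s$ on the sphere has length $\Theta$, so it stays within an angle $\Theta/2$ of its midpoint. Hence the filament is a graph over that direction, and $|r(L)-r(0)|\ge L\cos(4/e)\ge L/11$.

Suppose that $(s,\sigma)$ is a contact pair, and close the arc from $s$ to $\sigma$ by its chord. By \eqref{eq:contact}, both exterior angles of the resulting closed curve are at most $\pi/2$. Fenchel's theorem says that its total curvature is at least $2\pi$. This would give $\Theta\ge\pi$, so there is no contact.

\point{The $N$-link model.}
Test \eqref{eq:weakh} with $v=\dot r^h(t)$. At a time of differentiability $t>0$, every active constraint has zero time derivative, so the multipliers do no work. Thus
\begin{equation}\label{eq:energyh}
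\frac{\mathrm d}{\mathrm dt}\E_h(r^h)=-\D_h,\qquad\D_h=-\int_0^L\C(r^h_s)\dot r^h\cdot\dot r^h\dd s .
\end{equation}
Proposition \ref{prop:dilh} gives $\E_h^2\le9\zeta L^3\D_h$, and therefore $\E_h\le9\zeta L^3/t$. For $t\ge2\zeta L^4/E$, we get $(\sum\vartheta_i)^2\le2L\E_h/E\le9<\pi^2$. The chain is then a graph, as above. \qed

\subsection{Proof of Theorem \ref{thm:conv}}

\point{Existence for fixed $h$.}
Given a time step $\Delta t$ and $x^0=r^{h,0}$, let $x^{j+1}$ minimize
\[
\E_h(x)-\frac1{2\Delta t}\int_0^L\C(x^j_s)(x-x^j)\cdot(x-x^j)\dd s
\]
over the closed set $\K_{a,h}$. Since $\E_h$ is Lipschitz on this set, comparison with $x=x^j$ gives $\|x^{j+1}-x^j\|_{L^2}\le C_h\Delta t$.

The length constraints have independent gradients, and Proposition \ref{prop:dilh} provides a tangent direction that points strictly inside all active inequalities. This is the Mangasarian--Fromovitz condition, so the Karush--Kuhn--Tucker theorem applies. It says that $x^{j+1}$ is balanced by $\C(x^j_s)(x^{j+1}-x^j)/\Delta t$. The multipliers are bounded by \eqref{eq:mult}.

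As $\Delta t\to0$ along a subsequence, the interpolated chains converge locally uniformly in time, and their velocities and multipliers converge weakly-$*$ in $L^\infty$. Equation \eqref{eq:weakh} and the complementarity conditions are linear in the velocities and multipliers, with coefficients continuous in the chain. They pass to the limit and give a global solution.

\point{Compactness.}
We have $\E_h\le EL/(2a^2)$ on $\K_{a,h}$. By \eqref{eq:energyh}, $\dot r^h$ is bounded in $L^2(0,T;L^2(0,L))$, and $r^h$ is $1$-Lipschitz in $s$. A subsequence therefore converges to some $r$, uniformly on $[0,T]\times[0,L]$ for every $T$, with $\dot r^h\rightharpoonup\dot r$ and $r(0)=r^0$.

Let $\hat r^h$ be the curve that starts at $r^h(0)$ and whose derivative is continuous, equals $e_i$ at the middle of link $i$, is affine between these points, and is constant on the two end half-links. Then $\hat r^h_{ss}=r_i''$ on the interval of length $h$ centered at joint $i$, and
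\[
|\hat r^h_{ss}|\le1/a,\qquad|\hat r^h-r^h|+|\hat r^h_s-r^h_s|\le Ch .
\]
It follows that $r^h_s\to r_s$ uniformly and that $r(t)\in\K_a$ for all $t$. By \eqref{eq:mult}, $\hat r^h_{ss}$ is bounded in $L^2(0,T;BV(0,L))$. Since $BV$ embeds compactly in $L^2$ and $\hat r^h$ converges uniformly, Ehrling's lemma shows that $\hat r^h_{ss}\to r_{ss}$ strongly in $L^2((0,T)\times(0,L))$.

\point{Limit equations.}
Regard $\beta^h$ and $\tau^h$ as piecewise constant functions of $s$. By \eqref{eq:mult}, we may assume that they converge weakly in $L^2((0,T)\times(0,L))$, and that $\mu^h$ converges weakly-$*$ in the dual of $L^2(0,T;C(\Lambda))$. Test \eqref{eq:weakh} with the nodal interpolant of a smooth $v$, multiply by a smooth function of time, and integrate. Since $\gamma_i=1+O(h^2)$, each term pairs a weakly convergent factor with a strongly convergent one. We obtain \eqref{eq:weak} for a.e.\ $t$, first for a countable dense set of $v$ and then for all $v\in H^2$.

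In the same way, the identities
\[
\int_0^T\!\!\int_0^L\beta^h\Big(\frac2h\sin\frac h{2a}-|\hat r^h_{ss}|\Big)\dd s\dd t=0,\qquad\int_0^T\!\!\int_\Lambda\big(|[r^h]|-2a\big)\dd\mu^h\dd t=0
\]
pass to the limit, and give the required conditions on $\beta$ and $\mu$.

Finally, $\E_h(r^h)=(1+O(h^2))\,\E(\hat r^h)$. Along a further subsequence, this converges to $\E(r(t))$ for a.e.\ $t$. Integrating \eqref{eq:energyh} from such a time $t$ to any $t'>t$, and using weak lower semicontinuity, we get \eqref{eq:energy}.

\point{Initial data.}
Given $r^0\in\K_a$, put $\chi=1+Lh/a^2\le1+1/\pi$. Consider the chain that starts at $r^0(0)$ and has directions $e_i=r_s^0(ih/\chi)$. Its joint angles are at most $h/a$, and its nodes satisfy
\[
\big|r_j-r_l-\chi\big(r^0(jh/\chi)-r^0(lh/\chi)\big)\big|\le Lh/(2a).
\]
So it converges uniformly to $r^0$. The inequality $\cos x\ge1-x^2/2$ gives $\chi\sin(\pi/(2\chi))\ge1+(\chi-1)/2$. If $(j-l)h\ge\pi a$, Lemma \ref{lem:chord} then yields
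\[
|r_j-r_l|\ge\chi\,\rho(\pi a/\chi)-\frac{Lh}{2a}\ge2a+\frac{Lh}{a}-\frac{Lh}{2a}>2a .
\]
The chain therefore belongs to $\K_{a,h}$. \qed

\section{Discussion}\label{sec:disc}

With self-contact, the validity of the $N$-link model depends on the thickness as well as on the number of links. Very thin chains can be trapped forever in a coil that any elastic filament would undo within one relaxation time (Theorems \ref{thm:lock} and \ref{thm:untie}). Chains whose links are short compared with their thickness untie as the filament does (Theorems \ref{thm:untie} and \ref{thm:conv}). Several questions remain open.

\paragraph{Size of the locked chains.}
Proposition \ref{prop:rigid} is proved by compactness, so we obtain no explicit value of $J$, $N_0$ or the constant $c$ in Corollary \ref{cor}. The construction would in any case give very large values of $J$ and $N_0$. The least number of links in a locked equilateral chain is unknown, and we make no claim that locking occurs at the resolutions used in simulations.

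\paragraph{Intermediate link lengths.}
The condition $h\le a^3/L^2$ is sufficient for untying, but we do not expect it to be sharp. On the other side, the bundle in Theorem \ref{thm:lock} has width of order $h^2/L$, so its links must be thinner than this. Between the two regimes, a chain might be stopped by energy barriers without being kinematically locked.

\paragraph{Friction, intrinsic curvature and closed filaments.}
The dilation estimate uses a free end, frictionless contact and a straight rest shape. Closed knots obviously do not untie, and frictionless self-locking has been reported for intrinsically curved filaments \cite{Green}. It would be interesting to find the smallest friction coefficient that allows a naturally straight filament to hold a knot.

\paragraph{Non-local hydrodynamics and uniqueness.}
The drag law enters the decay estimates \eqref{eq:decay} only through the inequality $\|f\|_{L^2}^2\le\zeta\D$. They therefore hold for every solution of a model that satisfies this bound and \eqref{eq:energy}, whether its resistance is local or not. Lubrication forces, which become unbounded at contact, are not covered. We have not studied uniqueness, since Theorem \ref{thm:untie} applies to all solutions. Theorem \ref{thm:lock} does not depend on the fluid model at all.

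\begin{thebibliography}{99}
\small
\bibitem{AO} D. Albritton and L. Ohm, Rods in flows: the PDE theory of immersed elastic filaments, arXiv:2503.14440, 2025.
\bibitem{ADGZ} F. Alouges, A. DeSimone, L. Giraldi and M. Zoppello, Self-propulsion of slender micro-swimmers by curvature control: $N$-link swimmers, \emph{Int. J. Non-Linear Mech.} 56 (2013), 132--141.
\bibitem{ALLM} F. Alouges, A. Lefebvre-Lepot, J. Levillain and C. Moreau, The $N$-link model for slender rods in a viscous fluid: well-posedness and convergence to classical elastohydrodynamics equations, arXiv:2502.09988, 2025.
\bibitem{Biedl} T. Biedl, E. Demaine, M. Demaine, S. Lazard, A. Lubiw, J. O'Rourke, M. Overmars, S. Robbins, I. Streinu, G. Toussaint and S. Whitesides, Locked and unlocked polygonal chains in three dimensions, \emph{Discrete Comput. Geom.} 26 (2001), 269--281.
\bibitem{Calvo} J. A. Calvo, The embedding space of hexagonal knots, \emph{Topology Appl.} 112 (2001), 137--174.
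\bibitem{CFKS} J. Cantarella, J. H. G. Fu, R. B. Kusner and J. M. Sullivan, Ropelength criticality, \emph{Geom. Topol.} 18 (2014), 1973--2043.
\bibitem{CJ} J. Cantarella and H. Johnston, Nontrivial embeddings of polygonal intervals and unknots in 3-space, \emph{J. Knot Theory Ramifications} 7 (1998), 1027--1039.
\bibitem{Chow} W.-L. Chow, On the geometry of algebraic homogeneous spaces, \emph{Ann. of Math.} 50 (1949), 32--67.
\bibitem{CDR2} R. Connelly, E. D. Demaine and G. Rote, Infinitesimally locked self-touching linkages with applications to locked trees, \emph{Contemp. Math.} 304 (2002), 287--311.
\bibitem{CDR} R. Connelly, E. D. Demaine and G. Rote, Straightening polygonal arcs and convexifying polygonal cycles, \emph{Discrete Comput. Geom.} 30 (2003), 205--239.
\bibitem{DO} E. D. Demaine and J. O'Rourke, \emph{Geometric Folding Algorithms: Linkages, Origami, Polyhedra}, Cambridge University Press, 2007.
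\bibitem{GMSM} O. Gonzalez, J. H. Maddocks, F. Schuricht and H. von der Mosel, Global curvature and self-contact of nonlinearly elastic curves and rods, \emph{Calc. Var. Partial Differential Equations} 14 (2002), 29--68.
\bibitem{GH} J. Gray and G. J. Hancock, The propulsion of sea-urchin spermatozoa, \emph{J. Exp. Biol.} 32 (1955), 802--814.
\bibitem{Green} B. R. Greenvall, J. van den Berg, R. E. Meinhart, P. A. Staudenmayer, A. J. Crosby and G. M. Grason, No friction required: self-locking in entangled assemblies of curved filaments, arXiv:2610.36330, 2026.
\bibitem{MGG} C. Moreau, L. Giraldi and H. Gad\^elha, The asymptotic coarse-graining formulation of slender-rods, bio-filaments and flagella, \emph{J. R. Soc. Interface} 15 (2018), 20180235.
\bibitem{MO} Y. Mori and L. Ohm, Well-posedness and applications of classical elastohydrodynamics for a swimming filament, \emph{Nonlinearity} 36 (2023), 1799--1839.
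\bibitem{Ohm1} L. Ohm, The slender body free boundary problem, arXiv:2509.16800, 2025.
\bibitem{Ohm2} L. Ohm, A nonlocal curve evolution for an immersed elastic filament: global existence and convergence to resistive force theory, arXiv:2604.09496, 2026.
\bibitem{PPW} J. Pach, R. Pollack and E. Welzl, Weaving patterns of lines and line segments in space, \emph{Algorithmica} 9 (1993), 561--571.
\bibitem{Schott} M. Schottenloher, \emph{A Mathematical Introduction to Conformal Field Theory}, 2nd ed., Lecture Notes in Physics 759, Springer, 2008.
\bibitem{SM} F. Schuricht and H. von der Mosel, Euler--Lagrange equations for nonlinearly elastic rods with self-contact, \emph{Arch. Ration. Mech. Anal.} 168 (2003), 35--82.
\bibitem{SW} D. W. Sumners and S. G. Whittington, Knots in self-avoiding walks, \emph{J. Phys. A} 21 (1988), 1689--1694.
\bibitem{WIG} B. J. Walker, K. Ishimoto and E. A. Gaffney, Efficient simulation of filament elastohydrodynamics in three dimensions, \emph{Phys. Rev. Fluids} 5 (2020), 123103.
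\bibitem{Walker} S. W. Walker, A descent scheme for thick elastic curves with self-contact and container constraints, \emph{J. Sci. Comput.} 99 (2024), article 29.
\end{thebibliography}

\end{document}
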